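\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\contoc}{\mathrm{Cont}_0}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[The least number of translated points]
{The least number of translated points on unit tangent bundles of projective spaces}
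\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be $\mathbb{C}\PP^m$ or $\mathbb{H}\PP^m$, $m\geq 2$. We prove that
every contactomorphism of $SM$ isotopic to the identity has at least
$\lfloor m/2\rfloor+1$ translated points, and we construct one with at most
$\lceil m/2\rceil+1$. For even $m$ the minimum is thus exactly $m/2+1$, about
half of the cup-length estimate. For smooth maps $M\to M$ homotopic to the
identity, the minimum is exactly $2\lceil m/2\rceil$. No non-degeneracy and no
closeness to the identity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the least number of translated points on the unit tangent
bundle of a Zoll manifold, when degenerate points are allowed. Let $(V,\alpha)$
be a closed contact manifold with Reeb flow $(\phi_t)$, and let $\contoc(V)$ be
the identity component of its group of contactomorphisms. A point $p$ is a
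\emph{translated point} of $\varphi\in\contoc(V)$ with \emph{time-shift} $t$ if
$\varphi(p)=\phi_t(p)$ and $(\varphi^*\alpha)_p=\alpha_p$. The following
analogue of the Arnol'd conjecture is due to Sandon \cite{San}.

\begin{question}\label{q}
Does every $\varphi\in\contoc(V)$ have at least as many translated points as
some smooth function on $V$ has critical points?
\end{question}

The answer is positive for the standard real projective spaces \cite{San} and
lens spaces \cite{AllLens}, and negative for the standard spheres \cite{Cant}.
Floer theory provides one translated point when Rabinowitz Floer homology does
not vanish \cite{AM}. It also gives homological estimates for non-degenerate
contactomorphisms of prequantization bundles under monotonicity assumptions (see
\cite{GZ}), and cup-length estimates under a smallness assumption \cite{AH}.

In \cite{All}, Allais gave evidence for a positive answer when $V=SM$ and $M$ is
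Zoll, that is, when all geodesics of $M$ are closed with the same prime length
$\ell$. He considered smooth maps $f:M\to M$. A point $(x,v)\in SM$ is a
translated point of $f$ with time-shift $t$ if
\[
\phi_t(x,v)=(f(x),v')\quad\text{with}\quad \ud f_x^T v'=v .
\]
For a diffeomorphism, these are the translated points of its contact lift. He
proved a Morse estimate for non-degenerate maps homotopic to the identity. In
the degenerate case he obtained $1+CL(SM;\Z)$ translated points ($M$ orientable,
$CL$ the cup-length), provided that $f$ is joined to the identity by a homotopy
whose tracks have energy less than $(\ell/2)^2$ \cite[Theorem~1.5]{All}.

We remove both restrictions of this last theorem, the closeness to the identity
and the restriction to lifts, on the two families of simply connected model
spaces whose cup-length is unbounded. From now on,
\[
M=\K\PP^m,\qquad \K\in\{\mathbb{C},\mathbb{H}\},\qquad m\geq2,
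\]
with its standard metric. Here $1+CL(SM;\Z)=m+1$.

\begin{thm}\label{thm:contact}\leavevmode
\begin{enumerate}[(i)]
\item Every $\varphi\in\contoc(SM)$ has at least $\lfloor m/2\rfloor+1$
translated points. If it has finitely many, then it has at least
$\lfloor m/2\rfloor+1$ time-shifts in $\R/\ell\Z$.
\item Some $\varphi\in\contoc(SM)$ has at most $\lceil m/2\rceil+1$ translated
points.
\end{enumerate}
In particular, for even $m$ the least number of translated points is $m/2+1$.
\end{thm}

So Question~\ref{q} and its cup-length version have a negative answer on all
these manifolds, but half of the cup-length estimate always holds. For odd $m$
the two bounds differ by one, and we do not know which is the true value. In the
setting of \cite{All} we find the optimal bound for every $m$.

\begin{thm}\label{thm:maps}
The least number of translated points of a smooth map $M\to M$ homotopic to the
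identity is $2\lceil m/2\rceil$.
\end{thm}

Thus the bound $m+1$ of \cite[Theorem~1.5]{All} survives without the closeness
assumption exactly when $m$ is odd.

The difficulty in Theorem~\ref{thm:contact}(i) is that distinct min-max values
may be congruent modulo $\ell$. On $\mathbb{C}\PP^m$, the same difficulty in the
Hamiltonian problem is overcome by a periodicity of the min-max values
\cite{For}. This has no direct counterpart here, because the generator $u$ of
$H^*(M)$ is nilpotent on the loop space. Instead, we use loops of isometries to
place $\varphi$ in a family over a twisted $M$-bundle. Each twist widens the
relevant interval of time-shifts by $2\ell$, creates no new time-shift, and on
average raises the order of nilpotency of $u$ by at least $m$. Compactifications
and transitive group actions have been used for a related purpose, namely to
bound Lagrangian spectral norms, in \cite{She,GV}.

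For Theorem~\ref{thm:contact}(ii), we start from a unipotent projective map, make
its time-shifts coincide in groups, and merge each group into one point. Merging
critical points of a function goes back to Takens \cite{Tak}. Hamiltonian fixed
points were recently merged by Jiao \cite{Jiao} and Jiao--Yuan \cite{JY} in
counterexamples to the degenerate Arnol'd conjecture; see also \cite{OAI,BK}.
Our procedure is different and does not use their results.

\subsection*{Organization of the paper}
Section~\ref{se:variational} sets up a variational principle for families of
contactomorphisms. The two parts of Theorem~\ref{thm:contact} are proved in
Sections~\ref{se:lower} and~\ref{se:upper}, and Theorem~\ref{thm:maps} in
Section~\ref{se:maps}.

\section{The variational principle}\label{se:variational}

\subsection{Families of contactomorphisms}

Put $d=\dim_\R\K$ and $n=dm$. We normalize the metric by
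$\cos\dist([x],[y])=|\langle x,y\rangle|$ for unit vectors, so that $\ell=\pi$.
Cohomology has integer coefficients unless stated otherwise.

We identify $TM$ with $T^*M$, write $\alpha$ for the Liouville form, and extend
contactomorphisms of $SM$ to homogeneous symplectomorphisms of $TM\setminus0$.
Hamiltonians are $1$-homogeneous, and the geodesic flow $\phi_t$ is generated by
$|v|$. A point $p\in SM$ is then translated with time-shift $t$ if and only if
$\varphi(p)=\phi_t(p)$ in $TM\setminus 0$. For a path $\sigma\mapsto\psi_\sigma$
we set $D_\sigma\psi(p):=\alpha(\partial_\sigma\psi_\sigma(p))$, which is the
value of its Hamiltonian at $\psi_\sigma(p)$. Since $\alpha$ is preserved,
\begin{equation}\label{eq:chain}
D_\sigma(\psi\circ\chi)(p)=D_\sigma\psi(\chi(p))+D_\sigma\chi(p).
\end{equation}

Let $E$ be a Hermitian $\K$-vector bundle of rank $m+1$ over a compact
polyhedron $B$. We write $M_E$, $S_E$ and $\Lambda_E$ for the associated bundles
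whose fibers are $\PP(E_b)$, its unit tangent bundle and its $H^1$ free loop
space. Let $u\in H^d(M_E)$ be the Euler class of the tautological line bundle.
We pull it back to $S_E$, and to $\Lambda_E$ by evaluation at $0$.

\begin{definition}
A \emph{family} on $E$ consists of Hamiltonians $H_{b,s}$ on
$T\PP(E_b)\setminus0$, for $b\in B$ and $s\in[0,1]$. They are required to be
piecewise continuous in $s$, uniformly bounded in each $C^k$-norm on the unit
bundle, and continuous in $b$ for the norms $\int_0^1\|\cdot\|_{C^k}\ud s$. We
write $\varphi_{b,s}$ for the flow and $\varphi_b:=\varphi_{b,1}$.

A \emph{direction} at $b$ is a product decomposition $I\times B_0$ of a
neighborhood of $b$, where $I$ is an open interval with coordinate $\sigma$,
together with a unitary trivialization of $E$ in which $\partial_\sigma H$
exists and is continuous for the same norms. A point $(b,p)\in S_E$ is
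\emph{critical} if $p$ is a translated point of $\varphi_b$ and
$D_\sigma\varphi_b(p)=0$ for every direction at $b$.
\end{definition}

\subsection{The topology of $\Lambda_E$}

As in \cite{All}, loop spaces are filtered by the square root of the energy.

\begin{lem}\label{lem:thom}
For every $k\geq1$ there is $w\in H^*(\Lambda_E)$ that vanishes on
$\Lambda_E^{<k\ell}$ and such that $u^jw\neq0$ on $\Lambda_E^{\leq k\ell}$
whenever $u^j\neq0$ in $H^*(S_E)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the manifold of loops in $M$ made of $2k$ geodesic segments of
length $\ell/2$ that return to the base point after every second segment. The
initial direction makes $\Gamma$ a bundle over $SM$ with closed oriented fiber,
and the closed geodesics form a section. By Bott--Samelson and Ziller
\cite{BS,Zil}, $\Gamma$ is a completing manifold. This means that, after pushing
by the gradient flow of the energy, its inclusion induces an isomorphism
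$H^*(\Lambda^{\leq k\ell},\Lambda^{<k\ell})\simeq H^*(\Gamma,\Gamma\setminus SM)$.

All this is equivariant under the unitary group of $\K^{m+1}$, which is
connected, so it also holds for the associated bundles over $B$. Hence
$H^*(\Lambda_E^{\leq k\ell},\Lambda_E^{<k\ell})$ is identified with $H^*(S_E)$
by a Thom isomorphism. Restriction to $\Gamma_E$ followed by integration over
the fiber is a left inverse of the map from this group to
$H^*(\Lambda_E^{\leq k\ell})$. That map is therefore injective for every $k$,
so all restrictions
$H^*(\Lambda_E^{\leq k\ell})\to H^*(\Lambda_E^{\leq(k-1)\ell})$ are onto. Take
for $w$ an extension of the Thom class to $\Lambda_E$.
\end{proof}

\subsection{Min-max critical values}

The periodicity of $\phi_t$ lets us make every Hamiltonian fiberwise convex.
This gives a Fermat principle for arbitrary contactomorphisms; see \cite{Hed}
for the relation between positive paths and cone structures.

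\begin{prop}\label{prop:LS}
Consider a family with $0\leq H_{b,s}\leq R|v|$. Let $C\subset S_E$ be a closed
set of translated points that contains all critical points and over which the
tautological bundle is trivial. If the points of $C$ have at most $J$
time-shifts in $[0,R]$, then $u^J=0$ in $H^*(S_E)$.
\end{prop}

\begin{proof}
For $\kappa\in\ell\N$, the Hamiltonian $\kappa|v|+H_{b,s}\circ\phi_{-\kappa s}$
generates $\phi_{\kappa s}\varphi_{b,s}$, which ends at $\varphi_b$. Its second
term is $C^2$-bounded independently of $\kappa$. For large $\kappa$, it is
therefore the support function of smooth, uniformly strongly convex bodies
$K_{b,s}(x)$ lying between the balls of radii $\kappa$ and $\kappa+R$.

Divide $[0,1]$ into $\nu$ equal intervals. Let $\cR_{b,i}$ be the set of pairs
of endpoints of curves with $\dot\gamma\in K_{b,s}(\gamma)$ on the $i$-th
interval. For large $\nu$, the wave front issued from $x$, rescaled by $\nu$, is
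$C^1$-close to the boundary of the average of the bodies $K_{b,s}(x)$. By the
Pontryagin maximum principle, it bounds the set reachable from $x$. Thus
$\cR_{b,i}=\{\rho_{b,i}\leq0\}$ is a smooth tubular neighborhood of the
diagonal. Its outer conormals are the $(-p,p')$, where $p'=\psi_{b,i}(p)$ and
$\psi_{b,i}$ is the flow over the $i$-th interval. Along a direction,
differentiating the equation of the front gives
\begin{equation}\label{eq:front}
\lambda\,\partial_\sigma\rho_{b,i}=-D_\sigma\psi_{b,i}(p)
\quad\text{if}\quad \lambda\,\ud\rho_{b,i}=(-p,p').
\end{equation}

Fix $k$ with $t_0:=k\ell-\kappa>R$, and then a large $\nu'$. Let $\cX$ be the
compact space of all $(b,x_0,\dots,x_{\nu+\nu'})$ with $x_i\in\PP(E_b)$,
$x_{\nu+\nu'}=x_0$, $(x_{i-1},x_i)\in\cR_{b,i}$ for $1\le i\leq\nu$, and
\[
\cT:=\Big(\nu'\sum_{i>\nu}\dist(x_{i-1},x_i)^2\Big)^{1/2}\leq t_0+1 .
\]
Call a point with $\cT>0$ \emph{regular} if some vector, in the variables $x_i$
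and possibly one direction $\sigma$, strictly decreases $\cT$ and all the
$\rho_{b,i}$ that vanish there.

At a non-regular point there is a non-trivial relation
$\lambda_0\ud\cT+\sum\lambda_i\ud\rho_{b,i}=0$ with non-negative coefficients,
involving only vanishing constraints. If $\lambda_0=0$, then
$\lambda_1,\lambda_2,\dots$ vanish in turn, so we may take $\lambda_0=1$. The
relation then says that $x_\nu,\dots,x_{\nu+\nu'}$ lie on a geodesic of length
$\cT$ and that its final unit velocity $p$ satisfies
$\varphi_b(p)=\phi_{-\cT}(p)$. By \eqref{eq:chain} and \eqref{eq:front}, its
$\sigma$-component says that $D_\sigma\varphi_b(p)=0$. Hence $(b,p)\in C$. In
particular, $u$ vanishes on an open neighborhood $U$ of the non-regular points
of any given level $\{\cT=c\}$, $0<c\le t_0$.

Near a regular point there is a local semiflow of $\cX$ that decreases $\cT$.
Composing finitely many such semiflows, suitably cut off, deforms
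$\{\cT<c+\varepsilon\}$ into $\{\cT<c-\varepsilon\}\cup U$. Now send $\cX$ to
$\Lambda_E$ by taking broken geodesics of constant speed, and for
$z\in H^*(\Lambda_E)$ put
\[
c(z):=\sup\{t\ |\ z\text{ vanishes on }\{\cT<t\}\}.
\]
If $0<c(z)\leq t_0$, the deformation shows that $-c(z)$ is a time-shift of a
point of $C$, and that $c(uz)>c(z)$.

The image of $\{\cT<t\}$ lies in $\Lambda_E^{<\kappa+R+t}$. Conversely, for
$0<t\le t_0+1$, the inclusion of $\Lambda_E^{<\kappa+t}$ factors through
$\{\cT<t\}$ up to homotopy. To see this, cut a loop into two arcs with lengths
in the ratio $\kappa:t$, and divide them into $\nu$ and $\nu'$ equal parts. If
$u^J\neq0$ in $H^*(S_E)$, the class $w$ of Lemma~\ref{lem:thom} therefore
satisfies
\[
t_0-R\leq c(w)<c(uw)<\dots<c(u^Jw)\leq t_0 .
\]
As $t_0\in\ell\Z$, the numbers $t_0-c(u^jw)$ are $J+1$ time-shifts in $[0,R]$,
a contradiction.
\end{proof}

\section{The lower bound}\label{se:lower}

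\subsection{Twisting a family}

For a line $y\subset E_b$, let $\Delta_y$ be the ball of radius $2\pi$ in the
$(d-1)$-dimensional space of skew-Hermitian endomorphisms of $y$, extended by
zero on $y^\perp$. For $\theta\in\Delta_y$, let $\mu_\theta$ be the Hamiltonian
of the lifted isometries $e^{\sigma\theta}$. If a unit vector $x$ has component
$x_y$ along $y$, the Killing field of $\theta$ has norm
$|\theta|\,|x_y|(1-|x_y|^2)^{1/2}$ at $[x]$. Hence
\begin{equation}\label{eq:killing}
K^\pm_\theta:=\ell|v|\pm\mu_\theta\geq0,
\quad\text{and $K^\pm_\theta$ has zeros only if $|\theta|=2\pi$.}
\end{equation}
The flow of $K_\theta^\pm$ is $\beta^\pm_\sigma=\phi_{\sigma\ell}e^{\pm\sigma\theta}$.
Note that $e^\theta=\id$ when $|\theta|=2\pi$.

Let $Y\to M_E$ be the bundle with fiber
$\partial(\Delta_y\times[0,1])\simeq S^{d-1}$, whose points we write
$(b,y,\theta,\tau)$. Define a continuous automorphism $g$ of the pull-back of
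$E$ to $Y$ by $g=e^\theta$ where $\tau=0$, and $g=\id$ elsewhere. Let $B'$ be
the fiberwise suspension of $Y\to B$. It is obtained from $Y\times[-1,2]$, with
last coordinate $\sigma$, by collapsing each end onto a copy of $B$. Let
$E'\to B'$ be obtained by gluing the pull-back of $E$ over $\{\sigma\leq1\}$ to
the pull-back over $\{\sigma\geq1\}$ by means of $g$.

\begin{lem}\label{lem:twist}
Let $(H,C,R)$ on $E$ be as in Proposition~\ref{prop:LS}. Then there are such
data $(H',C',R+2\ell)$ on $E'$, and every time-shift on $C'$ is a time-shift on
$C$.
\end{lem}

\begin{proof}
For $0\leq\sigma\leq1$, put
\[
H'_s:=2\sigma\ell|v|+\bar H_s\circ\phi_{-2\sigma\ell s},\qquad
\bar H_s:=\begin{cases}H_{b,s}&\text{if }s<\tau,\\
H_{b,s}\circ\beta^+_\sigma&\text{if }s>\tau.\end{cases}
\]
At $\sigma=0$ this is $H_{b,s}$, and at $\sigma=1$ it is
$(2\ell|v|+H_{b,s}\circ\phi_{-2\ell s})\circ g$. We may therefore extend $H'$ by
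$H_{b,s}$ over $\{\sigma\leq0\}$ and by $2\ell|v|+H_{b,s}\circ\phi_{-2\ell s}$
over $\{\sigma\geq1\}$. This is a family on $E'$, and
$0\leq H'\leq(R+2\ell)|v|$. Its time-one map is $\varphi_b$ over the two ends.
In the middle it is
\[
\varphi'=\beta^-_\sigma\circ(\varphi_b\varphi_{b,\tau}^{-1})
\circ\beta^+_\sigma\circ\varphi_{b,\tau}.
\]

A trivialization of $E$ makes $B'\to B$ and $E'$ into products, so every
direction of $B$ lifts to $B'$. Over the two ends, critical points of $H'$ thus
project to critical points of $H$. For $0<\sigma<1$ there is also the direction
$\sigma$, and \eqref{eq:chain} gives
\[
D_\sigma\varphi'(p)=K^+_\theta(\varphi_{b,\tau}(p))+K^-_\theta(\varphi'(p)).
\]
At a critical point both terms vanish. A zero of a non-negative Hamiltonian is a
rest point, so $\beta^+_\sigma$ fixes $\varphi_{b,\tau}(p)$ and $\beta^-_\sigma$
fixes $\varphi'(p)$. Hence $\varphi'(p)=\varphi_b(p)$. By \eqref{eq:chain}, the
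derivative along any lifted direction is also the same for $\varphi'$ as for
$\varphi_b$. So $(b,p)\in C$ in this case too.

Let $C'$ be the pull-back of $C$ over the two ends, together with the points of
its pull-back over $\{0\leq\sigma\leq1\}$ at which
$K^+_\theta(\varphi_{b,\tau}(p))=K^-_\theta(\varphi_b(p))=0$. This is a closed
set of translated points, with the time-shifts of their projections, and it
contains the critical points. Pull back a nowhere vanishing section of the
tautological bundle over $C$ to the three pieces of $C'$. By \eqref{eq:killing},
$g=\id$ on the middle piece, so the three sections match.
\end{proof}

\subsection{Characteristic classes}

Let $c_E(X)\in H^*(B)[X]$ be the monic polynomial of degree $m+1$ whose formal
roots are the Euler classes of the line summands of $E$. Then
$H^*(M_E)=H^*(B)[u]/(c_E(u))$. If $L$ is the tautological bundle, the vertical
tangent bundle $\mathrm{Hom}_\K(L,L^\perp)$ has Euler class
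$\pm c_{L^\perp}(u)=\pm c_E'(u)$. By the Gysin sequence,
\begin{equation}\label{eq:gysin}
u^J=0\text{ in }H^*(S_E)\iff X^J\in(c_E,c_E')\subset H^*(B)[X].
\end{equation}

\begin{lem}\label{lem:chern}
Let $Q$ be a commutative ring and let $H^*(B)\to Q$ be a ring morphism sending
$c_E$ to $c$. Then there is a ring morphism
$H^*(B')\to Q[\varepsilon,\delta]/(\varepsilon,\delta)^2$ sending $c_{E'}$ to
$c+2\varepsilon X+2\delta$.
\end{lem}

\begin{proof}
Let $\tilde B$ be the fiberwise suspension of $Y\to M_E$. It is an oriented
$S^d$-bundle over $M_E$, with a natural map to $B'$. Its two polar sections are
homotopic, since $Y\to M_E$ has a section. Hence
$H^*(\tilde B)=H^*(M_E)\oplus\hbar H^*(M_E)$, where $\hbar$ generates the top
cohomology of the fiber and vanishes on both poles. In particular $\hbar^2=0$.
Restricting to a pole shows that $H^*(B')$ is mapped into the subring
$H^*(B)\oplus\hbar H^*(M_E)$.

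Over $\tilde B$ we have $E'=L'\oplus L^\perp$, where $L'$ is $L$ clutched by $g$.
On each fiber of $Y$ the map $g$ has degree $\pm2$, because
$\theta\mapsto e^{\theta/2}$ has degree $\pm1$ and squaring has degree $2$ on
the unit sphere of $\K$. With the right sign for $\hbar$, the Euler class of
$L'$ is $u-2\hbar$. So $c_{E'}$ is mapped to
\[
(X-u+2\hbar)\,c_{L^\perp}(X)=c_E(X)+2\hbar\,\frac{c_E(X)}{X-u}.
\]
The coefficient $e_j$ of $X^j$ in the last fraction is a monic polynomial in $u$
of degree $m-j$. Thus $e_0,\dots,e_m$ is a basis of $H^*(M_E)$ over $H^*(B)$.
Send $\hbar e_0$ to $\delta$, $\hbar e_1$ to $\varepsilon$, and the other
$\hbar e_j$ to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:contact}(i)}

Suppose that $\varphi$ has finitely many translated points, with $r$ time-shifts
in $\R/\ell\Z$. After composing an isotopy to $\varphi$ with
$\phi_{\kappa s}$, $\kappa\in\ell\N$, we may assume that its Hamiltonian is
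non-negative. Starting with $B$ a point and $C$ the set of translated points,
apply Lemma~\ref{lem:twist} $N$ times. Proposition~\ref{prop:LS} applies to the
resulting family with
\[
J=2rN+J_0,
\]
where $J_0$ does not depend on $N$. By \eqref{eq:gysin} and
Lemma~\ref{lem:chern}, there is an identity $X^J=A_1c+A_2c'$ in $Q_N[X]$, where
\[
Q_N=\bigotimes_{i=1}^N\Z[\varepsilon_i,\delta_i]/(\varepsilon_i,\delta_i)^2,
\qquad c=X^{m+1}+2\varepsilon X+2\delta,
\]
$\varepsilon=\sum\varepsilon_i$ and $\delta=\sum\delta_i$.

Sum this identity over all permutations of the $N$ factors. A non-zero monomial
of degree $a$ in the $\varepsilon_i$ and $b$ in the $\delta_i$ contributes
$(N-a-b)!\,\varepsilon^a\delta^b$. Moreover, $\varepsilon$ and $\delta$ generate
a subring isomorphic to $\Z[\varepsilon,\delta]/(\varepsilon,\delta)^{N+1}$.
Therefore
\[
N!\,X^J\in(c,c')+(\varepsilon,\delta)^{N+1}
\quad\text{in the polynomial ring }\Z[\varepsilon,\delta,X].
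\]
The substitution $2\varepsilon=-(m+1)X^m$, $2\delta=mX^{m+1}$ kills both $c$ and
$c'$. So $N!\,X^J$ lies in the ideal of $\Z[\frac12][X]$ generated by
\[
(m+1)^aX^{(m+1)(N+1)-a},\qquad 0\leq a\leq N+1 .
\]
This forces $J\geq m(N+1)$, and letting $N\to\infty$ gives $2r\geq m$.

Suppose that $2r=m$. Then $m+1$ has an odd prime factor $p$. Only generators
with $a\geq N-J_0$ can contribute to the coefficient of $X^J$, so $p^{N-J_0}$
divides $N!$. This is impossible for large $N$, since the $p$-adic valuation of
$N!$ is at most $N/2$. Hence $2r\geq m+1$. \qed

\section{The upper bound}\label{se:upper}

\subsection{A class of contactomorphisms}

By a \emph{pair} $(f,a)$ we mean a diffeomorphism $f$ of $M$ isotopic to the
identity and a function $a$ with $|\nabla a|<1$. The map
$(x,v)\mapsto\phi_{-a(x)}(x,v)$ is a diffeomorphism of $SM$, and
$(x,v)\mapsto(x,v-\nabla a)$ embeds $SM$ as a fiberwise star-shaped
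hypersurface. Both pull $\alpha$ back to $\alpha-\ud a$. The formula
\[
\varphi_{f,a}\big(\phi_{-a(x)}(x,v)\big)
:=\big(f(x),\ud f_x^{-T}(v-\nabla a)\big),\qquad |v|=1,
\]
therefore defines an element of $\contoc(SM)$. Its translated points correspond
bijectively to the $(x,v)\in SM$ for which, for some $t$,
\begin{equation}\label{eq:sol}
\phi_t(x,v)=(f(x),v')\quad\text{and}\quad\ud f_x^Tv'-v+\nabla a=0 .
\end{equation}
We call them \emph{solutions}. Put $h(x)=\dist(x,f(x))$. Where $h<\ell/2$, write
$f(x)=\exp_xX(x)$ with $|X|=h$. Set
\[
g_\pm:=a\pm h,\qquad G(x,v):=a(x)+\langle v,X(x)\rangle .
\]
By the first variation formula, the solutions over $\{h<\ell/2\}$ are the
critical points of $G$ on $SM$. Those with $X\neq0$ are the $(x,\pm X/|X|)$
with $\ud g_\pm(x)=0$.

\subsection{A unipotent map}\label{se:unipotent}

Let $k=\lceil m/2\rceil$ and $k'=\lfloor m/2\rfloor$. On $Z=\K^{k+1}$, let
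$\mathcal D=\mathrm{diag}(0,1,\dots,k)$. Choose a subspace $W\subset Z$ of
dimension $k'$ on which the compression of $\mathcal D$ has eigenvalues
$\frac12,\frac32,\dots,k'-\frac12$. To find one, write
\[
\frac{\prod_{i=1}^k(t-i+\frac12)}{\prod_{j=0}^k(t-j)}
=\sum_{j=0}^k\frac{\xi_j^2}{t-j},\qquad \xi_j>0,
\]
and take the span of the first $k'$ eigenvectors of the compression to
$\xi^\perp$. On $M=\PP(Z\oplus W)$ define, for large $T>0$,
\[
f[z:w]:=[z+Tw:w],\qquad
a_0[z:w]:=\frac{8\langle\mathcal Dz,z\rangle}{|z|^2+|w|^2}.
\]
The fixed set of $f$ is $P=\{w=0\}$. The function $a_0|_P$ is Morse, with
critical points $p_0,\dots,p_k$ and values $8j$. Its restriction to
$\PP(W)\subset P$ is Morse, with critical points $o_1,\dots,o_{k'}$ and values
$8i-4$. In particular $p_j\notin\PP(W)$, so $\ud f_{p_j}-\id$ is nilpotent and
non-zero.

\begin{lem}\label{lem:model}
For large $T$, there are a pair $(f,a)$, with $a$ analytic near each $p_j$ and
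$\|a\|_{C^1}=O(1/T)$, and numbers $c_0<\dots<c_k$, whose solutions are exactly:
\begin{enumerate}[(a)]
\item the unit vectors at $p_j$ orthogonal to the image of $\ud f-\id$, where
$a(p_j)=c_j$ and $\ud a(p_j)=0$;
\item those given by non-degenerate saddle points $q_i^\pm$ of $g_\pm$,
$1\leq i\leq k'$. These points are all distinct, and $g_+(q_i^+)=c_i$,
$g_-(q_i^-)=c_{i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a=a_1/T$, where $a_1-a_0$ is a small linear combination of fixed bump
functions. These are even in $w$, have disjoint supports, and each equals $1$
near one of the points $p_j$, $o_i$. The estimates below are uniform in the
coefficients. Over $P$, restricting \eqref{eq:sol} to $TP$ gives $x=p_j$ for
some $j$, and (a) follows.

Write the points of $M\setminus P$ as $[w\beta+\zeta:w]$, with $|w|=1$,
$\beta\in\K$ and $\zeta\perp w$. Put $S^2=1+|\zeta|^2$, $\rho^2=S^2+|\beta|^2$
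and $\rho'^2=S^2+|\beta+T|^2$. Since $f$ acts by $\beta\mapsto\beta+T$,
\[
\sin h=\frac{TS}{\rho\rho'},\qquad\cot h=|\Phi|,\qquad
\Phi:=\frac{S^2+|\beta|^2+T\beta}{TS}.
\]
Unit coordinate vectors have length $S/\rho^2$ in the variable $\beta$, and at
most $1/\rho$ in the variable $\zeta$. Let us locate the solutions.

Let $\Xi=\beta\partial_\beta+\zeta\partial_\zeta$. If $\rho\geq10T$, then
\begin{equation}\label{eq:radial}
\Xi\log\sin h=\frac{|\zeta|^2}{S^2}-\frac{\rho^2-1}{\rho^2}
-\frac{\rho^2-1+T\re\beta}{\rho'^2}\leq-\frac12,
\end{equation}
so $|\Xi h|\geq T/(3\rho^2)$. As $a_1$ is even in $w$, we have
$|\Xi a|=O(1/(T\rho^2))$. Hence every solution satisfies $\rho,\rho'=O(T)$.

At a solution there is a unit $\theta\in\K$ such that
\begin{equation}\label{eq:theta}
\Phi\in\R\theta,\qquad
\re(\bar\theta\,\ud\Phi)=\frac{\rho^2\rho'^2}{T^2S^2}\,\ud a .
\end{equation}
For $\Phi\neq0$, this is the equation $\ud g_\pm=0$, with
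$\theta=\pm\Phi/|\Phi|$. For $\Phi=0$, the geodesics from $x$ to $f(x)$ are
parametrized by $\theta$, and $\ud f^Tv'-v$ is the gradient of
$-\re(\bar\theta\Phi)$.

Put $\theta_0=\re\theta$ and $A=TS\re\Phi=S^2+|\beta+T/2|^2-T^2/4$. The first
condition of \eqref{eq:theta} and the $\beta$-component of the second give
\[
\theta_0T\im\beta=A\im\theta,\qquad 2\theta_0\beta+T\theta=O(1).
\]
Thus $(2A/T+T)\im\theta=O(1)$. Since $2A/T+T\geq T/2$, we get
$\im\theta=O(1/T)$, and then $\beta=-T/2+O(1)$. Next,
\[
|\re(\bar\theta\,\partial_S\Phi)|
=\frac{|2\theta_0^2S^2-A|}{|\theta_0|TS^2}\geq\frac{\rho^2}{2TS^2}.
\]
The $\zeta$-component of \eqref{eq:theta} now gives
$|\zeta|/S=O(\rho'^2/(T^2\rho))=O(1/T)$.

So, in the variable $b=\beta/T$, all solutions over $M\setminus P$ tend to
$\{b=-\frac12,\ \zeta=0\}$. Near this set,
\begin{equation}\label{eq:limit}
Tg_\pm\longrightarrow a_1[w:0]\pm\frac{\sqrt{1+|\zeta|^2}}{|b|\,|b+1|}
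\qquad\text{in }C^2.
\end{equation}
The fraction has a non-degenerate critical point at $(-\frac12,0)$, of index
$d-1$ and value $4$. Hence $g_\pm$ has exactly $k'$ critical points $q_i^\pm$
there. They are non-degenerate saddles and tend to $o_i$ in $M$. As
$\ud a\neq0$ near $o_i$, we have $q_i^+\neq q_i^-$.

When $a_1=a_0$, we get $Tg_\pm(q_i^\pm)=8i-4\pm4+o(1)$. The bump at $o_i$ shifts
both values by its coefficient. We can thus obtain the required equalities by
choosing in turn the coefficients at $o_1,p_1,o_2,p_2,\dots$, all of size
$o(1)$.
\end{proof}

\begin{lem}\label{lem:arcs}
There are arcs from $q_i^+$ to $p_i$ in $\{g_+=c_i\}$, and from $q_i^-$ to
$p_{i-1}$ in $\{g_-=c_{i-1}\}$, that meet each other and $P$ only at the points
$p_j$. Each is smoothly embedded away from $p_j$, starts as a ray in Morse
coordinates, and ends as an analytic curve.
\end{lem}

\begin{proof}
We treat $g=g_+$; the case of $-g_-=-a+h$ is the same. Write $c=c_i$, $p=p_i$
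and $q=q_i^+$. The set $\{h=\ell/2\}$ is given by $\beta\in\R$ and
$|\zeta|^2+(\beta+T/2)^2=T^2/4-1$. It is connected, $g>c$ on it, and it contains
no local minimum of $g$, because $\ud\Phi\neq0$. By Lemma~\ref{lem:model}, $g$
has no local maximum outside this set, and its only local minimum is $p_0$. It
follows that $\{g\leq c\}$ and $\{g\geq c\}$ are connected. As $M$ is simply
connected, so is their intersection $\mathcal L$.

Near a point of $\mathcal L\cap P$ other than $p$, take coordinates in which $P$
is linear, and a constant field $\xi$ tangent to $P$ with $\xi a>0$. Since
$\nabla_\xi X=0$ on $P$, the function $g$ increases strictly along $\xi$. So
$(\mathcal L,\mathcal L\cap P)$ is locally homeomorphic to a linear pair of
codimension $dk'\geq2$. Thus $\mathcal L\setminus\{p,q\}$ is a topological
manifold whose components are not disconnected by $P$. Finitely many of them
accumulate at $q$, and by connectedness one of these also accumulates at $p$.

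Near $p$, the set $\mathcal L\setminus P=\{(a-c)^2=|X|^2,\ a<c\}$ is
semianalytic. The curve selection lemma gives an analytic curve from $p$ into
the chosen component, and we continue it to $q$. The levels have dimension at
least $3$, so general position makes the arcs disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:contact}(ii)}

We need a smoothing lemma of Takens \cite[\S2]{Tak}, whose proof we recall.

\begin{lem}\label{lem:takens}
Let $F$ be a continuous function on a manifold, smooth and without critical
points on a punctured neighborhood of a point $o$. Then $F$ can be changed in
any given neighborhood of $o$ so as to be smooth there, with no critical point
other than possibly $o$.
\end{lem}

\begin{proof}
Assume $F(o)=0$ and take a field $\xi$ with $\xi F=1$ off $o$. Choose a cut-off
$\chi$ equal to $1$ near $o$, with $\xi\chi=0$ on $\{|F|\leq\varepsilon\}$. Let
$\Theta$ be smooth and equal to the identity outside
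$[-\varepsilon,\varepsilon]$, with $\Theta'>0$ off $0$, and so flat at $0$ that
$\Theta\circ F$ is smooth. Let $(\chi_i)$ be a locally finite partition of unity
on $\{F=0\}\setminus\{o\}$, extended to be constant along $\xi$. Let
$\omega_i(t)=t$ near $0$, with small support. If the $\varepsilon_i>0$ decrease
fast enough, $F_1=\Theta(F)+\sum\varepsilon_i\chi_i\omega_i(F)$ is smooth and
$\xi F_1>0$ off $o$. Take $\chi F_1+(1-\chi)F$.
\end{proof}

We now merge the solutions of level $c_j$ into at most one translated point. The
modifications for different $j$ have disjoint supports, so this will leave at
most $k+1$ translated points. Since $\varphi_{f,a+c}=\varphi_{f,a}\phi_c$, we may
assume $c_j=0$. Put $p=p_j$ and $r=\dist(\cdot,p)$. At most two arcs end at $p$.
Recall that a local diffeomorphism of $M$ is a diffeomorphism.

\medskip\noindent\emph{Step 1: scaling near $p$.}
For small $r_0$, the following holds over $\{0<r\leq r_0\}$:
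\begin{equation}\label{eq:M}
\text{if }\ud G=\vartheta\,\ud r\text{ at some point, then }\vartheta G>0
\text{ there.}
\end{equation}
Otherwise, curve selection gives an analytic curve issued from $S_pM$ on which
$\ud G=\vartheta\,\ud r$ and $\vartheta G\leq0$. Then $G^2$ is non-increasing
along it. So $G$ and $\vartheta$ vanish on it, and it consists of solutions,
contrary to Lemma~\ref{lem:model}.

Let $\mu(r)\in(0,1]$ be non-decreasing, constant near $0$, and equal to $1$ for
$r\geq r_0$. Replacing $(X,a)$ by $(\mu X,\mu a)$ replaces $G$ by $\mu G$. By
\eqref{eq:M} this creates no solution, and the arcs stay in their levels. As
$\ud X_p$ is nilpotent, $\exp(\mu X)$ is a local diffeomorphism when $r_0$ and
$\sup r\mu'$ are small. The same holds along the segment from $\mu$ to $1$, so
we still have a pair.

These conditions allow $\mu(0)$ to be arbitrarily small. After shrinking $r_0$,
we may therefore assume that $(X,a)$ is analytic and as $C^1$-small as we wish
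on $\{r\leq r_0\}$. We may also assume that, inside this ball, $r$ and $h$ have
negative derivative along the arcs oriented towards $p$.

\medskip\noindent\emph{Step 2: moving the saddles towards $p$.}
We treat the arc $\gamma$ starting at $q=q_j^+$; for the other one, change $a$
into $-a$. Put $v=X/|X|$, so that $v+\nabla h=\ud f^Tv'\neq0$. We can arrange
that, along $\gamma\setminus\{p\}$,
\begin{equation}\label{eq:generic}
v+\nabla h-e\nabla g_+\neq0,\qquad\nabla g_-+e\nabla g_+\neq0,
\qquad\forall e\in[0,1].
\end{equation}
Both conditions hold near $q$. In $\{r\leq r_0\}$, the first holds because the
gradients are small, and the second because $g_+=0$ and $g_-=-2h$ on $\gamma$.
On the remaining compact part, add to $a$ a small function that vanishes on
$\gamma$. A generic choice of its $n-1\geq3$ normal derivatives achieves
\eqref{eq:generic}, since only two parameters are involved.

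Consider the part of $\gamma$ from $q$ to a point with $r<r_0/2$. Near it,
choose coordinates $(s,t,y)$ in which it is $\{t=0,\,y=0,\,0\leq s\leq1\}$ and
\[
g_+=st+Q(y),
\]
with $Q$ a non-degenerate quadratic form. We also require $r$ to be a function
of $s$ alone on the shell $\mathcal N=\{r_0/2\leq r\leq r_0\}$. Near $q$, these
are Morse coordinates. Further on, extend $s$ and $y$ so that $(s,g_+,y)$ are
coordinates, and set $t=(g_+-Q(y))/s$.

Fix $s_0<1$ beyond the shell, and a small $\varepsilon>0$. Choose three
functions as follows.
\begin{itemize}
\item $\lambda(s)\geq0$ is supported in $(-2\varepsilon,1)$, satisfies
$\lambda'\leq1$, is non-decreasing for $s\leq0$, and equals $s+\varepsilon$ on
$[0,s_0]$. Moreover $\lambda(s)=s$ at exactly one point $s_1$.
\item $\omega(\tau)$ is odd and compactly supported, with $\omega'(0)=1$ and
$\omega'\geq-\varepsilon$. For $\tau>0$, its derivative decreases strictly until
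it vanishes, and is non-positive afterwards.
\item $\chi(y)\in[0,1]$ equals $1$ near $0$ and is supported in
$\{|y|\leq\varepsilon\}$.
\end{itemize}
Note that $0\leq\omega(\tau)/\tau<1$ for $\tau\neq0$. For very small $\delta>0$,
put $\tau=t/\delta$ and
\[
\kappa:=-\delta\,\lambda(s)\chi(y)\omega(\tau),\qquad\tilde g_+:=g_++\kappa .
\]
The equation $\partial_y\tilde g_+=0$ forces $y=0$. The other critical point
equations are then $s=\lambda(s)\omega'(\tau)$ and
$\tau=\lambda'(s)\omega(\tau)$. The second gives $\tau=0$, and the first
$s=s_1$. So the critical point $q$ has moved along $\gamma$ into $\{r<r_0/2\}$,
and $\tilde g_+$ still vanishes on $\gamma$.

The function $\kappa$ is $O(\delta)$, and $\ud\kappa$ lies within
$O(\varepsilon)$ of the segment $[-1,0]\,\ud g_+$. By \eqref{eq:generic},
$\tilde g_-:=g_--\kappa$ has no critical point near $\gamma$. By
\eqref{eq:generic} again, there is a field $\xi$ near this part of $\gamma$,
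close to $v$ in $\{r\leq r_0\}$, such that
\[
\langle\xi,v+\nabla h\rangle=1,\qquad\ud g_+(\xi)<1 .
\]
Move $f(x)$ along the geodesic with initial velocity $\ud f(\xi)$ until its
distance to $x$ is $h+\kappa$. The resulting map $\tilde f$ satisfies
$\ud\tilde f=\ud f\circ(\id+\xi\otimes\ud\kappa)+O(\delta)$. This is invertible,
because $1+\ud\kappa(\xi)$ is bounded below by a positive constant. The same is
true for $e\kappa$, $e\in[0,1]$. So $(\tilde f,a)$ is a pair, with functions
$\tilde g_\pm$, and it is still $C^1$-close to $(\id,0)$ on $\{r\leq r_0\}$.

Let us check that \eqref{eq:M} persists over $\mathcal N$. Since $r$ decreases
with $s$, we need $\tilde g_\pm\,\partial_s\tilde g_\pm<0$ at the critical points
of $\tilde g_\pm$ on the slices $\{s=\mathrm{const}\}$ near $\gamma$. For
$\tilde g_-$, this holds because $\tilde g_-<0$ and $\partial_s\tilde g_->0$. At
such a critical point of $\tilde g_+$, we have $y=0$ and
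$\omega'(\tau)=s/(s+\varepsilon)\in(0,1)$. Then
\[
\tilde g_+=\delta\lambda\,(\tau\omega'-\omega)\quad\text{and}\quad
\partial_s\tilde g_+=\delta\,(\tau-\omega)
\]
have the signs of $-\tau$ and $\tau$ respectively. We now drop the tildes.

\medskip\noindent\emph{Step 3: merging the critical points of $G$.}
Let $U\subset SM$ be the part over $\{r\leq r_0/2\}$. The critical set of $G$ in
$U$ consists of a proper subsphere of $S_pM$ and at most two other points. The
lifts $(x,\pm X/|X|)$ of the remaining arcs start at these points, lie in
$\{G=0\}$, and converge to points of $S_pM$ by analyticity. Let $D\subset S_pM$
be a closed round disc containing the subsphere and these limits. Let
$K\subset\{G=0\}$ be the union of $D$ and the lifted arcs.

The lifted arcs are disjoint, properly embedded rays in $U\setminus D$. Pushing
them out along themselves and then shrinking $D$ gives a diffeomorphism
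$U\setminus K\to U\setminus\{o\}$ that is the identity near $\partial U$. It
carries $G$ to a function that extends continuously to $o$. By
Lemma~\ref{lem:takens}, there is a smooth $G_1$ on $U$, equal to $G$ on a collar
of $\partial U$, with at most one critical point.

\medskip\noindent\emph{Step 4: back to contactomorphisms.}
Scale $(X,a)$ once more by a non-decreasing $\mu(r)$, now with $\mu=\eta$ near
$\{r\leq r_0/2\}$, $\mu=1$ for $r\geq r_0$, and $r\mu'\leq4$. As $(X,a)$ is
$C^1$-small, this gives a pair for every $\eta\in(0,1]$. By \eqref{eq:M} it has
no new solution. On $U$, its contactomorphism depends smoothly on $\eta$. At
$\eta=0$ it is the identity, and the Hamiltonian of this path is $G$.

In a Weinstein neighborhood of the Legendrian diagonal of $SM\times SM\times\R$,
contactomorphisms $C^1$-close to the identity correspond to $1$-jets of
$C^2$-small functions, and translated points with small time-shift correspond to
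critical points \cite{San}. As $M$ is Zoll, all their translated points have a
small time-shift. Our contactomorphism corresponds on $U$ to a function
$\eta G^\eta$, where $G^\eta\to G$ smoothly as $\eta\to0$. Replace it by
\[
\eta\big(G_1+\chi_1\,(G^\eta-G)\big),
\]
where $\chi_1$ equals $1$ near $\partial U$ and is supported in the collar. For
small $\eta$, this function has the same critical points as $G_1$. It defines a
contactomorphism that agrees with the previous one near $\partial U$ and is
isotopic to it by linear interpolation. \qed

\section{The case of smooth maps}\label{se:maps}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Let $f$ be homotopic to the identity, with finitely many translated points. We
use the energy on the space $\Lambda(f)$ of $H^1$-paths with
$\gamma(1)=f(\gamma(0))$. According to \cite{Gro} and \cite[\S2]{All}, this
space is homotopy equivalent to $\Lambda M$ and the Palais--Smale condition
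holds. Moreover, the critical points of length $t>0$ correspond to the
translated points with time-shift $t$.

By \cite{VS}, there is $\bar u\in H^{d-1}(\Lambda M;\mathbb Q)$ such that
$\bar u,\bar uu,\dots,\bar uu^{m-1}$ are non-zero. Their degrees lie between $1$
and $n-1$. A geodesic longer than $\ell$ has index at least
$(d-1)+(n-1)\geq n$, already with fixed endpoints. So the min-max lengths of
these classes are at most $\ell$. Every non-isolated fixed point of $f$ carries
a translated point, so the fixed set is countable. Classes of positive degree
therefore vanish near the constant paths, and the min-max lengths are positive.
By Lusternik--Schnirelmann theory they are distinct, which gives $m$ translated
points. The free involution $(x,v)\mapsto(x,-v)$ preserves translated points, so
there are at least $2\lceil m/2\rceil$.

For sharpness, let $f$ be the map of Section~\ref{se:unipotent}, and let
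$\Omega=\{h\leq\ell/4\}$. The estimates in the proof of Lemma~\ref{lem:model}
also hold for $a=0$, so $f$ has no translated point over $\{h\geq\ell/4\}$. By
\eqref{eq:radial}, a small sublevel set of $h$ is a disc bundle over $P$. By
\eqref{eq:limit} and the symmetry under the unitary group of $W$, the remaining
critical set of $h$ in $\Omega$ is a Morse--Bott copy of $\PP(W)$, of index
$d-1$. Hence $\Omega$ carries a Morse function, equal to $h$ near the boundary,
with one critical point of each index $dj$, $0\leq j\leq k$, and above these one
of each index $di-1$, $1\leq i\leq k'$.

Assign the rank $j$ to the points of index $dj$ and $dj-1$. The rank decreases
strictly along the descending trajectories of a Morse--Smale gradient. By the
rearrangement theorem \cite[\S4]{Mil}, we may put the points of each rank on a
single level. Create also $m$ cancelling pairs of indices $0$ and $1$, with the
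points of index $1$ on the level of rank $1$.

The $k$ levels of positive rank are connected. Indeed, extending the function by
$h$ to the simply connected manifold $M$, their closed sublevel and superlevel
sets are connected. In each of these levels, collapse a tree through the
critical points and apply Lemma~\ref{lem:takens}; this is
\cite[Proposition~2.9]{Tak}. After adjusting the function below the first of
these levels, we obtain $h':\Omega\to[0,\ell/4]$ that equals $h$ near
$\partial\Omega$ and has exactly $m+1$ zeros. Near each zero it is the distance
to that zero. Elsewhere it is smooth, with at most $k$ critical points.

The total index of $X$ in the connected manifold $\Omega$ is the Lefschetz
number $m+1$. By Hopf's theorem, $X/|X|$ extends from a neighborhood of
$\partial\Omega$ to a unit field $\xi$ on $\{h'>0\}$ that is radial near each
zero. Put $f'=\exp(h'\xi)$ on $\Omega$ and $f'=f$ elsewhere. This map is smooth
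and homotopic to $f$. Its differential at each fixed point is $2\,\id$, so the
fixed points carry no translated point. Each of the other critical points of
$h'$ carries two. Thus $f'$ has at most $2k=2\lceil m/2\rceil$ translated
points.
\end{proof}

\end{document}
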